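\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{A Short Proof of the Lower Bounds for Generalized $h$-Vectors of Centrally Symmetric Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A'Campo-Neuen showed that the generalized $h$-polynomial of a centrally symmetric $n$-polytope, rational or not, exceeds $(1+x)^n$ by a palindromic, unimodal polynomial with nonnegative even coefficients. We give a shorter proof. Opposite cones span the same subspace, so in the construction of combinatorial intersection cohomology they can be given the same module. The global sections then split into two free modules whose Hilbert series differ by $1$, and the bounds follow from the Hard Lefschetz theorem.
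\end{abstract}

\section*{Introduction}

R.~Stanley showed in \cite{St1} that the cross-polytope minimizes the differences $h_j-h_{j-1}$, $j\le n/2$, among the centrally symmetric simplicial polytopes of dimension $n$. His generalized $h$-vector (see \cite{St2}) allows one to ask the same question for polytopes that are not simplicial. A.~A'Campo-Neuen answered it, first for rational polytopes in \cite{AC1} and then in general in \cite{AC2}. With $h_P(x)=\sum_{j=0}^n h_jx^j$, her result reads as follows.

\begin{introtheorem}
For every centrally symmetric polytope $P$ of dimension $n$, the polynomial $h_P(x)-(1+x)^n$ is palindromic and unimodal, and its coefficients are nonnegative even integers. In particular,
$$h_j-h_{j-1}\ge \binom nj-\binom n{j-1}\qquad\text{for } 1\le j\le n/2 .$$
\end{introtheorem}

Other arguments are known in special cases. Novik reproved the simplicial case with symmetric flips (see \cite{No}), and Sanyal, Werner and Ziegler obtained the inequality for $j=2$ from the rigidity of frameworks (see \cite{SWZ}). The only earlier proof of the full statement that we know is the one in \cite{AC2}.

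That proof rests on the combinatorial intersection cohomology of Barthel, Brasselet, Fieseler and Kaup \cite{BBFK} and of Bressler and Lunts \cite{BL}, and on Karu's Hard Lefschetz theorem \cite{Ka}. The map $v\mapsto -v$ is lifted to the minimal extension sheaf. The lift changes the sign of linear forms, so its eigenspaces are not modules over the polynomial ring. Their dimensions are found by means of an equivariant decomposition of the sheaf into characteristic sheaves, an equivariant trivialization of the module of global sections, and a calculation with power series over a group ring.

The purpose of this note is to do without these three steps. We use that the minimal extension sheaf depends only on the face relations and the \emph{linear spans} of the cones, and hence does not distinguish $\sigma$ from $-\sigma$. Exchanging the components of a section at $\sigma$ and $-\sigma$ is then an involution which is \emph{linear} over the polynomial ring. Its two eigenspaces are free modules, and one short exact sequence compares their ordinary Hilbert series. The only substantial result we quote is Theorem~\ref{known}. It concerns arbitrary polytopes, involves no symmetry, and is also the starting point of \cite{AC2}.

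The plan of cutting the cohomology in two and applying the Lefschetz operator to the smaller part is due to Stanley \cite{St1}, and was carried over to intersection cohomology in \cite{AC1,AC2}. Related counts for face rings with a free group action, by Stanley and Adin, are discussed in \cite[Section~III.8]{St3} and \cite{Sa}. The equality of the spans is noted in \cite{AC2}. Multiplying our involution by $(-1)^j$ in degree $j$ gives a lift of the kind used there, and our Lemma~\ref{count} then corresponds to relation~(4) of that paper. What is new here is the use of the linear involution and the resulting shortcut.

\section{Preliminaries}

Throughout, $P$ is a convex polytope of dimension $n\ge1$ in $V=\RR^n$ with the origin in its interior. The cones over the faces $F\ne P$ form a complete fan $\Delta$, in which the empty face gives the zero cone $0$. We write $\tau\preceq\sigma$ if $\tau$ is a face of $\sigma$, and $V_\sigma$ for the linear span of $\sigma$. A \emph{subfan} is a nonempty subset of $\Delta$ closed under taking faces. An example is the set $\partial\sigma$ of all faces $\tau\ne\sigma$ of a cone $\sigma\neq0$.

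The convex function
$$s(v):=\min\{\lambda\ge0 \;;\; v\in\lambda P\}$$
agrees on each cone $\sigma\in\Delta$ with a unique linear form $s_\sigma\in V_\sigma^*$. It is \emph{strictly convex} on $\Delta$, that is, distinct maximal cones give distinct forms.

The \emph{generalized $h$-vector} $(h_0,\dots,h_n)$ of $P$ is the coefficient vector of the polynomial $h_P$ given by the following recursion (see \cite{St2}). Put $g_\emptyset=1$. For a polytope $Q$ of dimension $d\ge0$, put
$$h_Q(x):=\sum_{F\ne Q}(x-1)^{d-1-\dim F}\,g_F(x),$$
where $F$ runs through the faces of $Q$, including the empty face of dimension $-1$. Let $g_Q$ consist of the terms of degree at most $d/2$ in $(1-x)h_Q(x)$.

We call $\sum_{j=0}^n a_jx^j$ \emph{palindromic} if $a_j=a_{n-j}$ for all $j$. Such a polynomial is \emph{unimodal} if $a_{j-1}\le a_j$ for $1\le j\le n/2$.

\section{Combinatorial Intersection Cohomology}

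We recall what we need from \cite{BBFK,BL,Ka}. Let $A$ be the ring of polynomial functions on $V$, with linear forms in degree $1$, and let $\m$ be the ideal generated by the linear forms. All modules are graded and finitely generated, and homomorphisms preserve degrees. For an $A$-module $M$ put
$$\overline M:=M/\m M,\qquad \Hilb(M):=\sum_j(\dim M_j)\,x^j .$$
Since $\Hilb(A)=(1-x)^{-n}$, we have
\begin{equation}\label{free}
\Hilb(\overline M)=(1-x)^n\Hilb(M)\qquad\text{if $M$ is free.}
\end{equation}
By the graded Nakayama lemma, a graded direct summand of a free $A$-module is again free.

For $\sigma\in\Delta$, let $A_\sigma$ be the ring of polynomial functions on $V_\sigma$, regarded as a quotient of $A$. A \emph{sheaf} on $\Delta$ consists of an $A_\sigma$-module $E_\sigma$ for each cone $\sigma$, together with $A$-linear maps $\rho^\sigma_\tau\colon E_\sigma\to E_\tau$ for $\tau\preceq\sigma$, such that $\rho^\sigma_\sigma=\mathrm{id}$ and $\rho^\tau_\gamma\rho^\sigma_\tau=\rho^\sigma_\gamma$. Its \emph{sections} over a subfan $\Lambda$ form the $A$-module
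$$E_\Lambda:=\Bigl\{e\in\bigoplus_{\sigma\in\Lambda}E_\sigma \;;\; \rho^\sigma_\tau(e_\sigma)=e_\tau \text{ whenever } \tau\preceq\sigma\Bigr\}.$$
The function $s$ acts $A$-linearly on sections by $(se)_\sigma:=s_\sigma e_\sigma$, raising degrees by one.

A \emph{minimal extension sheaf} is built by recursion on the dimension of the cones, starting from $E_0=\RR$ in degree $0$. Once the sheaf is defined on $\partial\sigma$, choose a minimal set of homogeneous generators of the $A_\sigma$-module $E_{\partial\sigma}$, and let $E_\sigma$ be the free $A_\sigma$-module on this set. This gives a \emph{surjection}
$$\rho_\sigma\colon E_\sigma\to E_{\partial\sigma},$$
whose components are the maps $\rho^\sigma_\tau$. Different choices lead to isomorphic sheaves.

\begin{theorem}[Barthel, Brasselet, Fieseler, Kaup; Bressler, Lunts; Karu]\label{known}
For any minimal extension sheaf on $\Delta$, put $H:=\overline{E_\Delta}$. Then:
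\begin{enumerate}
\item[\rm(a)] $E_\Delta$ is a free $A$-module.
\item[\rm(b)] $\Hilb(H)=h_P(x)$.
\item[\rm(c)] The map $s^{n-2j}\colon H_j\to H_{n-j}$ is bijective for $0\le j\le n/2$.
\end{enumerate}
\end{theorem}

Part (c) is \cite[Theorem~0.1]{Ka}. Part (a), and the deduction of (b) from the Hard Lefschetz theorem, are in \cite{BBFK,BL}. All three are stated in our grading in \cite[Theorems~2.4 and~2.5]{Br}.

\section{Symmetric and Antisymmetric Sections}

Assume now that $P=-P$. Then $V_{-\sigma}=V_\sigma$, so $A_{-\sigma}$ and $A_\sigma$ are the same quotient of $A$. We can therefore build the minimal extension sheaf in such a way that
\begin{equation}\label{same}
E_{-\sigma}=E_\sigma\quad\text{as $A$-modules},\qquad \rho^{-\sigma}_{-\tau}=\rho^\sigma_\tau .
\end{equation}
Indeed, if this holds for cones of dimension less than $\dim\sigma$, then the relabelling $\tau\mapsto-\tau$ identifies the $A_\sigma$-modules $E_{\partial\sigma}$ and $E_{\partial(-\sigma)}$, and we choose the same generators for both.

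Let $\Lambda$ be a subfan with $\Lambda=-\Lambda$. By \eqref{same}, exchanging $e_\sigma$ and $e_{-\sigma}$ for all $\sigma$ is an $A$-linear involution of $E_\Lambda$. So $E_\Lambda$ is the direct sum of the two graded submodules
$$E_\Lambda^\pm:=\{e\in E_\Lambda \;;\; e_{-\sigma}=\pm e_\sigma\text{ for all }\sigma\in\Lambda\}.$$

\begin{lemma}\label{count}
$\Hilb(E_\Lambda^+)-\Hilb(E_\Lambda^-)=1$.
\end{lemma}

\begin{proof}
For $\Lambda=\{0\}$ we have $E_\Lambda^+=\RR$ and $E_\Lambda^-=0$. Otherwise let $\sigma$ be a maximal cone of $\Lambda$. Then $\sigma\ne-\sigma$, and $\Lambda':=\Lambda\setminus\{\sigma,-\sigma\}$ is a symmetric subfan containing $\partial\sigma$.

Extending $e\in E^\pm_{\Lambda'}$ to an element of $E^\pm_\Lambda$ amounts to choosing a preimage $e_\sigma$ of $e|_{\partial\sigma}$ under $\rho_\sigma$. The component $e_{-\sigma}=\pm e_\sigma$ is then forced, and it has the correct restrictions, since $\rho^{-\sigma}_{-\tau}(\pm e_\sigma)=\pm e_\tau=e_{-\tau}$ for $\tau\in\partial\sigma$. As $\rho_\sigma$ is surjective, we obtain for either sign an exact sequence
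$$0\to\ker\rho_\sigma\to E^\pm_\Lambda\to E^\pm_{\Lambda'}\to0 .$$
The kernel does not depend on the sign, so the claim follows by induction on the number of cones.
\end{proof}

\section{Lower Bounds for the Generalized $h$-Vector}

We can now prove the theorem of the introduction.

\begin{theorem}\label{main}
Let $P$ be a centrally symmetric polytope of dimension $n$. Then $h_P(x)-(1+x)^n$ is palindromic and unimodal, and its coefficients are nonnegative even integers. In particular, $h_j-h_{j-1}\ge\binom nj-\binom n{j-1}$ for $1\le j\le n/2$.
\end{theorem}

\begin{proof}
After a translation, $P=-P$. Put $H^\pm:=\overline{E_\Delta^\pm}$, so that $H=H^+\oplus H^-$. The modules $E_\Delta^\pm$ are free, being direct summands of the free module $E_\Delta$. Hence Theorem~\ref{known}(b), formula \eqref{free} and Lemma~\ref{count} give
$$\Hilb(H^+)+\Hilb(H^-)=h_P(x),\qquad \Hilb(H^+)-\Hilb(H^-)=(1-x)^n .$$
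In each degree take the smaller of the two parts: $N_j:=H_j^-$ for even $j$, and $N_j:=H_j^+$ for odd $j$. Comparing coefficients, we find
$$h_j-\binom nj=2\dim N_j .$$
These numbers are nonnegative and even. They are unchanged under $j\mapsto n-j$, because $h_j=h_{n-j}$ by Theorem~\ref{known}(b) and (c).

Since $s(-v)=s(v)$, the linear forms $s_\sigma$ satisfy $s_{-\sigma}=-s_\sigma$. So multiplication by $s$ maps $E_\Delta^\pm$ into $E_\Delta^\mp$, and therefore $N_{j-1}$ into $N_j$. For $1\le j\le n/2$ it is injective on $H_{j-1}$ by Theorem~\ref{known}(c). Thus $\dim N_{j-1}\le\dim N_j$, which gives unimodality and the stated inequality.
\end{proof}

For example, the $3$-cube has generalized $h$-vector $(1,5,5,1)$. The graded pieces of $H^+$ and $H^-$ have dimensions $(1,1,4,0)$ and $(0,4,1,1)$, and the spaces $N_j$ have dimensions $(0,1,1,0)$.

As in \cite{AC2}, the case of equality is settled by counting vertices.

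\begin{corollary}
A centrally symmetric polytope $P$ of dimension $n$ satisfies $h_j\ge\binom nj$ for all $j$. Equality holds for all $j$ precisely when $P$ is an affine image of the $n$-dimensional cross-polytope.
\end{corollary}

\begin{proof}
The inequalities are part of Theorem~\ref{main}. In the recursion for $h_P$, only the empty face and the vertices contribute to the coefficient of $x^{n-1}$, and so $P$ has $h_{n-1}+n$ vertices. If $h_{n-1}=n$, then after centring $P$ the vertices are $\pm v_1,\dots,\pm v_n$. They span $V$, so the $v_i$ form a basis and $P$ is a cross-polytope. Conversely, the proper faces of a cross-polytope are simplices, which have $g=1$, and $2^k\binom nk$ of them have $k$ vertices. Its $h$-polynomial is therefore $\sum_k2^k\binom nk(x-1)^{n-k}=(1+x)^n$.
\end{proof}

\end{document}
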